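\documentclass[12pt]{amsart}
\usepackage{amsfonts, amssymb, amsthm}

\newcommand\CB{{\mathcal B}}
\newcommand\CN{{\mathcal N}}
\newcommand\CO{{\mathcal O}}
\newcommand\CP{{\mathcal P}}
\newcommand\CQ{{\mathcal Q}}
\newcommand\fg{{\mathfrak g}}
\newcommand\ft{{\mathfrak t}}
\newcommand\BBC{{\mathbb C}}
\newcommand\BBD{{\mathbb D}}
\newcommand\BBQ{{\mathbb Q}}
\newcommand\Ad{\operatorname{Ad}}
\newcommand\Av{\operatorname{Av}}
\newcommand\Ext{\operatorname{Ext}}
\newcommand\Lie{\operatorname{Lie}}
\newcommand\inverse{^{-1}}
\newcommand\CNt{{\widetilde{\CN}}}
\newcommand\fgt{{\widetilde{\fg}}}
\newcommand\fgrs{\fg_{\operatorname{rs}}}
\newcommand\Zhat{{\widehat Z}}
\newcommand\XPQ{{X^{\CP,\CQ}}}
\newcommand\YPQ{{Y^{\CP,\CQ}}}
\newcommand\one{{\mathbf 1}}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}

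\begin{document}

\title[A transfer argument for Steinberg varieties]
{A transfer argument for the homology of\\ generalized Steinberg varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Douglass and R\"ohrle identified the Borel-Moore homology of two
  families of generalized Steinberg varieties with the invariants and,
  in the top degree, the anti-invariants of a parabolic subgroup of
  $W\times W$ in the homology of the Steinberg variety. We prove these
  results, and the general specialization and equivariance theorems
  behind them, using only cap products, Poincar\'e duality, and a
  dimension count. For small maps, top-dimensional cycles on fibred
  products multiply like matrices, and the specialization theorem
  reduces to two matrix identities. The result on anti-invariants is
  obtained in all degrees.
\end{abstract}

\maketitle

\section{Introduction}

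Let $G$ be a connected, reductive algebraic group over $\BBC$, with Lie
algebra $\fg$ and nilpotent cone $\CN$. Fix a maximal torus and a Borel
subgroup, $T\subseteq B$, and parabolic subgroups $P$ and $Q$ that
contain $B$. Write $W$, $W_P$, $W_Q$ for the Weyl groups of $G$, $P$,
$Q$, and $\CB$, $\CP$, $\CQ$ for the varieties of conjugates of $B$,
$P$, $Q$. Classically, the rational cohomology of $\CP$ is the
$W_P$-invariant part of that of $\CB$. Borho and MacPherson \cite{BM}
extended this to Springer fibres, where both the invariants and the
anti-invariants of $W_P$ have a geometric meaning.

Douglass and R\"ohrle \cite{DR} found the corresponding results for the
Steinberg variety $Z$ and two varieties that they had introduced in
\cite{DRgeom}:
\begin{align*}
  Z&=\{\,(x,B',B'')\in\CN\times\CB\times\CB\mid
     x\in\Lie(B')\cap\Lie(B'')\,\},\\
  \XPQ&=\{\,(x,P',Q')\in\CN\times\CP\times\CQ\mid
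     x\in\Lie(P')\cap\Lie(Q')\,\},\\
  \YPQ&=\{\,(x,P',Q')\in\CN\times\CP\times\CQ\mid
     x\in\Lie(U_{P'})\cap\Lie(U_{Q'})\,\}.
\end{align*}
Here $U_{P'}$ is the unipotent radical of $P'$. Put $n=\dim\CB$ and
$f=\dim P/B+\dim Q/B$, and let $\eta\colon Z\to\XPQ$ be the projection.
Let $e_P$ and $\epsilon_P$ be the idempotents of $\BBQ W_P$ belonging to
the trivial and sign characters, and similarly for $Q$. The group
$W\times W$ acts on the rational Borel-Moore homology $H_\bullet(Z)$,
and the statements in question are these.
\begin{itemize}
\item[(1.1)] There is an isomorphism $H_\bullet(\XPQ)\cong
  H_\bullet(Z)^{W_P\times W_Q}$ that carries $\eta_*$ to the averaging
  map.
\item[(1.2)] $H_{\bullet-2f}(\YPQ)$ is isomorphic to the sign-isotypic
  part of $H_\bullet(Z)$ for the action of $W_P\times W_Q$.
\item[(1.3)] There is a $W\times W$-equivariant algebra isomorphism
  $\BBQ W\cong H_{4n}(Z)$. It induces isomorphisms $e_P\BBQ We_Q\cong
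  H_{4n}(\XPQ)$ and $\epsilon_P\BBQ W\epsilon_Q\cong H_{4n-2f}(\YPQ)$.
\end{itemize}
In (1.3) the action on $\BBQ W$ is $(w,w')\cdot x=wx{w'}\inverse$. The
anti-automorphism $w\mapsto w\inverse$ converts this to the convention
of \cite{DR}, where the opposite algebra is used.

In \cite{DR}, statements (1.1), (1.3), and the top-degree case of (1.2)
are deduced from two theorems about small maps, a specialization theorem
and an equivariance theorem. Both are proved with intersection
complexes, following Lusztig \cite{L} and Borho and MacPherson
\cite{BM}. The other degrees in (1.2) are left open there.

In this paper we prove both theorems, and (1.1)--(1.3) in all degrees,
without sheaf theory. For a finite covering, an assertion like (1.1) is
proved by the transfer: there are matrices $g$ and $h$ such that $gh$ is
the identity and $hg$ is the averaging operator. The same two matrices
work for a small map. Indeed, a matrix on the general fibre is the same
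thing as a top-dimensional cycle on a fibred product, and such a cycle
acts by convolution on the homology of every special fibre. Equivariance
is then a consequence of the associativity of convolution, and a second
pair of cycles gives (1.2).

Several of the ingredients are known. Convolution is taken from Chriss
and Ginzburg \cite[\S2.7]{CG}; see also Corti and Hanamura \cite{CH}.
That identities between correspondences over a small map can be checked
generically is used by de Cataldo and Migliorini \cite[\S\S2.1,
4.1]{dCM} and by Yun \cite[Appendix~A]{Y1}, and Yun obtains Springer's
action from closures of graphs in this way \cite[Lecture~I]{Y2}. The
isomorphism $\BBQ W\cong H_{4n}(Z)$ goes back to Kazhdan and Lusztig
\cite{KL}, and the triangularity argument in \S\ref{5.2} is that of
\cite[\S3.4]{CG}. The closest recent work is by Yang \cite{Ya}, which
follows work of Luo, Xu, and Yang \cite{LXY} on $\YPQ$. For $G=GL_r$,
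Yang realizes the idempotents $e_P$ and $\epsilon_P$ by convolving
correspondences between complete and partial flags, and so computes the
top homology groups. The cycles in \S\ref{5.3} are of this kind. Yang
works over $\CN$, and relies on the rational smoothness of nilpotent
cones and on the isomorphism $\BBQ W\cong H_{4n}(Z)$ of \cite{CG}. We
treat invariants over $\fg$, where the spaces are smooth and the
identities can be read off from a finite set. As a result we need
neither of these facts as input, nor the specialization map in homology,
nor any Springer theory, nor the geometric results of \cite{DRgeom}.

Convolution is set up in \S2. The specialization theorem is proved in
\S3 and the equivariance theorem in \S4. The group $G$ plays no part in
these three sections, and the letters $B$, $P$, $Q$ denote varieties
there. In \S5 we prove (1.1)--(1.3). The Appendix, on which \S\S2--5 do
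not depend, checks that our group actions are the ones defined with
sheaves in \cite{DR}.

\section{Preliminaries}

\subsection{}\label{2.1}
Varieties are complex, possibly reducible, and carry the Euclidean
topology. Dimensions are complex dimensions, coefficients are rational,
and $H_\bullet$ is Borel-Moore homology. We use the following standard
facts (see \cite[\S2.6]{CG} and \cite[\S19.1]{F}).
\begin{itemize}
\item If $\dim A\leq d$, then the classes of the $d$-dimensional
  irreducible components of $A$ form a basis of $H_{2d}(A)$.
\item If $F$ is closed in $A$, then each $v$ in $H^i(A,A\setminus F)$
  defines a cap product $v\cap{}\colon H_k(A)\to H_{k-i}(F)$. We denote
  pull-backs of $v$ again by $v$. Cap products commute with each other,
  with cross products, with restriction to open subsets, and with proper
  direct images (the projection formula).
\item If $B$ is a purely $b$-dimensional rational homology manifold and
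  $F$ is closed in $B$, then $v\mapsto v\cap[B]$ is an isomorphism
  $H^i(B,B\setminus F)\to H_{2b-i}(F)$ (Poincar\'e duality).
\end{itemize}
No signs occur below, because whenever we interchange two classes, one
of them has even degree.

\subsection{}\label{2.2}
Let $A$, $B$, and $C$ be varieties over a variety $N$. Suppose that $B$
is proper over $N$ and is a purely $b$-dimensional rational homology
manifold. Let $\theta_B$ in $H^{2b}(B\times B,B\times
B\setminus\Delta_B)$ be the Poincar\'e dual of the diagonal $\Delta_B$.
For $x$ in $H_i(A\times_NB)$ and $y$ in $H_j(B\times_NC)$, the class
$\theta_B\cap(x\times y)$ lives on $A\times_NB\times_NC$. The projection
$p$ that forgets the middle coordinate is proper, and the
\emph{convolution over $B$} is
\[
x*y=p_*\bigl(\theta_B\cap(x\times y)\bigr)\in H_{i+j-2b}(A\times_NC).
\]
Nothing is assumed about the outer varieties $A$ and $C$.

\begin{lemma}\label{conv}
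  Convolution has the following properties.
  \begin{itemize}
  \item[(a)] It is associative, also when the two middle varieties are
    different.
  \item[(b)] It commutes with proper direct images and with cap products
    in each outer variable, and with restriction to open subsets of $N$.
  \item[(c)] The class $[\Delta_B]$ is a two-sided unit.
  \item[(d)] If $\pi\colon E\to B$ is a smooth morphism of smooth
    varieties, with graph $\Gamma\subseteq E\times_NB$, then
    $[\Gamma]*y$ is the inverse image $\pi^*y$ in
    $H_\bullet(E\times_NC)$. The same holds with the sides exchanged.
  \end{itemize}
\end{lemma}

\begin{proof}
  If the middle varieties are $B$ and $C$, then by the projection
  formula both $(x*y)*z$ and $x*(y*z)$ are the direct image of
  $\theta_B\cap\theta_C\cap(x\times y\times z)$. This proves (a), and
  (b) is immediate from \S\ref{2.1}.

  Let $\pi$ be as in (d), or else the identity of $B$. Then
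  $\theta_B\cap[E\times B]=[\Gamma]$, by transversality in the first
  case and by definition in the second. Choose a closed topological
  embedding of $C$ in some $\BBC^m$. Then $B\times_NC$ is closed in
  $B\times\BBC^m$, so $y=v\cap[B\times\BBC^m]$ for a class $v$ supported
  on $B\times_NC$. Identifying $\Gamma$ with $E$, we get
  \[
  [\Gamma]*y=\theta_B\cap([E]\times y)
  =v\cap\theta_B\cap[E\times B\times\BBC^m]=v\cap[E\times\BBC^m].
  \]
  The last class is $\pi^*y$ by definition, and it is $y$ when $\pi$ is
  the identity. The other side is symmetric.
\end{proof}

The definition and the lemma remain valid if the fundamental class of
each connected component of $B$ is multiplied by a non-zero constant. We
call such a class an \emph{orientation} of $B$. The unit is then the
image of the orientation under the diagonal map.

\section{Specialization}

\subsection{}\label{3.1}
Consider morphisms $\eta\colon M\to P$ and $\xi\colon P\to N$, and put
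$\mu=\xi\eta$. We make the following assumptions.
\begin{itemize}
\item[D1] $M$, $P$, and $N$ are purely $d$-dimensional, and $M$ and $P$
  are rational homology manifolds.
\item[D2] $\mu$ and $\xi$ are proper, surjective, and small. Small means
  that for every $r>0$, the set of points of $N$ whose fibre has
  dimension at least $r$ has dimension less than $d-2r$.
\item[D3] There is a dense open subvariety $N_r$ of $N$, with preimages
  $M_r$ and $P_r$, and a right action of a finite group $\Sigma$ on
  $M_r$, such that $M_r\to N_r$ is the orbit map for $\Sigma$ and
  $M_r\to P_r$ is the orbit map for a subgroup $\Sigma'$.
\end{itemize}
These hold in the setting of \cite[\S3.1]{DR}, where the density of
$N_r$ is implicit. For a variety $N_0$ over $N$, put $M_0=M\times_NN_0$
and $P_0=P\times_NN_0$, and let $\eta_0\colon M_0\to P_0$ be induced by
$\eta$. When $N_0$ is a closed subvariety, the next theorem is
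\cite[Theorem~3.1.2]{DR}.

\begin{theorem}\label{spec}
  There are an action of $\Sigma$ on the graded space $H_\bullet(M_0)$
  and a graded isomorphism $h'\colon H_\bullet(P_0)\to
  H_\bullet(M_0)^{\Sigma'}$ such that $h'\circ(\eta_0)_*$ is the
  averaging map $\Av=|\Sigma'|\inverse\sum_{\sigma\in\Sigma'}\sigma$.
\end{theorem}

In \S\ref{3.2} we identify cycles with matrices, and in \S\ref{3.3} we
write down the matrices that prove the theorem.

\subsection{}\label{3.2}
After shrinking $N_r$, we may assume that it is smooth and that $M_r$
and $P_r$ are finite coverings of it. Let each of $A$, $B$, $C$ be
either $M$ or $P$. By a \emph{matrix} we mean a locally constant
function $A_r\times_{N_r}B_r\to\BBQ$. Matrices are multiplied fibre by
fibre: $(\alpha\beta)(a,c)=\sum_b\alpha(a,b)\beta(b,c)$.

\begin{lemma}\label{matrix}
  Restriction to $N_r$ identifies $H_{2d}(A\times_NB)$ with the space of
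  matrices on $A_r\times_{N_r}B_r$, and convolution with matrix
  multiplication.
\end{lemma}

\begin{proof}
  Partition $N\setminus N_r$ into finitely many subvarieties $S$ over
  which the fibres of $A$ and $B$ have constant dimensions, say $i$ and
  $j$. Then $\dim S+2i<d$, by smallness if $i>0$ and by the density of
  $N_r$ if $i=0$. Likewise $\dim S+2j<d$, and so $\dim S+i+j<d$. Thus
  the part of $A\times_NB$ over $N\setminus N_r$ has dimension less than
  $d$. The remaining part is smooth and purely $d$-dimensional, so a
  class in $H_{2d}(A\times_NB)$ amounts to one rational number for each
  of its connected components.

  To compute a convolution, restrict to a small ball in $N_r$. There
  $A$, $B$, and $C$ are disjoint unions of copies of the ball. The
  convolution of the sheets $(a,b)$ and $(b',c)$ has empty support if
  $b\neq b'$, and by Lemma \ref{conv}(c) it is the sheet $(a,c)$ if
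  $b=b'$.
\end{proof}

\subsection{}\label{3.3}
We can now prove Theorem \ref{spec}. Using Lemma \ref{matrix}, define
classes of degree $2d$ on $M\times_NM$, $P\times_NM$, and $M\times_NP$
by
\[
\Lambda_\sigma(m,m')=
\begin{cases}1&m'=m\sigma\\0&\text{otherwise,}\end{cases}
\quad
g(p,m)=\begin{cases}1&p=\eta(m)\\0&\text{otherwise,}\end{cases}
\quad
h(m,p)=\frac{g(p,m)}{|\eta\inverse(p)|}.
\]
Clearly $\Lambda_1=[\Delta_M]$ and
$\Lambda_\sigma*\Lambda_\tau=\Lambda_{\sigma\tau}$. The fibres of $\eta$
over $P_r$ are the $\Sigma'$-orbits, so multiplying matrices gives
\begin{equation}\label{transfer}
  g*h=[\Delta_P]\qquad\text{and}\qquad
  h*g=\frac1{|\Sigma'|}\sum_{\sigma\in\Sigma'}\Lambda_\sigma.
\end{equation}

Now convolve with $H_\bullet(M\times_NN_0)$ and
$H_\bullet(P\times_NN_0)$. By Lemma \ref{conv}, the rule $\sigma\cdot
y=\Lambda_\sigma*y$ is a degree-preserving action of $\Sigma$ on
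$H_\bullet(M_0)$. Also $g=(\eta\times\mathrm{id})_*[\Delta_M]$, so
$g*y=(\eta_0)_*y$. Define $h'(y)=h*y$ for $y$ in $H_\bullet(P_0)$. Then
(\ref{transfer}) says that $(\eta_0)_*\circ h'$ is the identity and
$h'\circ(\eta_0)_*=\Av$. Hence $h'$ is injective and its image is the
image of $\Av$, which is $H_\bullet(M_0)^{\Sigma'}$. This proves the
theorem.\qed

\subsection{}\label{3.4}
From now on $N_0$ is a closed subvariety of $N$. Suppose that $M\to Q\to
N$ is a second factorization of $\mu$ satisfying D1--D3, with subgroup
$\Sigma''$. Put
\[
Z=M_0\times_NM_0=M\times_NM_0=M_0\times_NM
\quad\text{and}\quad X=P_0\times_NQ_0,
\]
and denote the projection $Z\to X$ also by $\eta$. Products of small
maps are small, so Theorem \ref{spec} applies to $M\times M\to P\times
Q\to N\times N$, with $N_0$ embedded diagonally. Here
$\Lambda_{(\sigma,\tau)}=\Lambda_\sigma\times\Lambda_\tau$ and
$\theta_{M\times M}=\theta_M\times\theta_M$. Since the transpose of
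$\Lambda_\tau$ is $\Lambda_{\tau\inverse}$, the action on $H_\bullet(Z)$
is
\begin{equation}\label{twosided}
  (\sigma,\tau)\cdot z=\Lambda_\sigma*z*\Lambda_{\tau\inverse},
\end{equation}
with both convolutions taken over $M$. We obtain
\cite[Corollary~3.5.2]{DR}.

\begin{corollary}\label{spec2}
  For the action (\ref{twosided}), there is a graded isomorphism
  $h'\colon H_\bullet(X)\to H_\bullet(Z)^{\Sigma'\times\Sigma''}$ such
  that $h'\circ\eta_*$ is the averaging map.
\end{corollary}

\section{Equivariance}

\subsection{}\label{4.1}
In this section we also assume that $N$ and $M_0$ are rational homology
manifolds and that $M_0$ and $N_0$ are purely $2n$-dimensional. The same
assumptions are made in \cite[\S4.1 and Appendix]{DR}. Put $l=d-2n$, and
let $u$ in $H^{2l}(N,N\setminus N_0)$ be the Poincar\'e dual of $[N_0]$.
This class plays the role of the natural transformation in the Appendix
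of \cite{DR}.

\begin{lemma}\label{orient}
  The class $u\cap[M]$ is an orientation of $M_0$.
\end{lemma}

\begin{proof}
  Let $C$ be a connected component of $M_0$ and let $x$ be a point of
  $\mu(C)$. Choose disjoint open neighbourhoods $V_1$ of $C$ and $V_2$
  of $M_0\setminus C$ in $M$. As $\mu$ is proper, $x$ has a connected
  open neighbourhood $U$ with $\mu\inverse(U)\subseteq V_1\cup V_2$. The
  non-empty open set $V=V_1\cap\mu\inverse(U)$ is then proper over $U$.
  Its degree $e$ over $U$ is positive, because $M_r$ is dense in $M$ by
  the dimension count in Lemma \ref{matrix}. Therefore
  \[
  \mu_*(u\cap[V])=u\cap e[U]=e[N_0\cap U]\neq0.
  \]
  Since $V\cap M_0\subseteq C$, the coefficient of $[C]$ in $u\cap[M]$
  is not zero.
\end{proof}

\subsection{}\label{4.2}
Write $\circ$ for convolution over $M_0$ with this orientation, and keep
$*$ for convolution over $M$. Then $(H_\bullet(Z),\circ)$ is an algebra,
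$H_{4n}(Z)$ is a subalgebra, and the unit is $\one=u\cap[\Delta_M]$. For
$\sigma$ in $\Sigma$, define
\[
\lambda_\sigma=u\cap\Lambda_\sigma\in H_{4n}(Z).
\]
The next theorem is the equivariance result of \cite[\S4]{DR}, expressed
in homology. Its translation into $\Ext$-groups is given in \S\ref{a.3}.

\begin{theorem}\label{equiv}
  For $\sigma$ and $\tau$ in $\Sigma$ and $z$ in $H_\bullet(Z)$,
  \[
  (\sigma,\tau)\cdot z=\lambda_\sigma\circ z\circ\lambda_{\tau\inverse}.
  \]
  The rule $\sigma\mapsto\lambda_\sigma$ defines a
  $\Sigma\times\Sigma$-equivariant algebra homomorphism $\BBQ\Sigma\to
  H_{4n}(Z)$.
\end{theorem}

\begin{proof}
  The class $u$ comes from $N$, so on $M\times_NM$ it may be regarded as
  coming from either factor. Hence Lemma \ref{conv}(b) and (c) give both
  $\Lambda_\sigma*\one=\lambda_\sigma$ and
  $\one*\Lambda_\sigma=\lambda_\sigma$. By associativity,
  \[
  \Lambda_\sigma*z=\Lambda_\sigma*(\one\circ z)=\lambda_\sigma\circ z
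  \quad\text{and}\quad
  z*\Lambda_\sigma=(z\circ\one)*\Lambda_\sigma=z\circ\lambda_\sigma.
  \]
  This proves the formula. Moreover $\lambda_1=\one$ and
  $\lambda_\sigma\circ\lambda_\tau=\Lambda_\sigma*\Lambda_\tau*\one
  =\lambda_{\sigma\tau}$, and the second assertion follows.
\end{proof}

\section{Generalized Steinberg Varieties}

\subsection{}\label{5.1}
We return to the notation of \S1 and put $d=\dim\fg$. The varieties
\[
\fgt=\{\,(x,B')\in\fg\times\CB\mid x\in\Lie(B')\,\},\qquad
\fgt^\CP=\{\,(x,P')\in\fg\times\CP\mid x\in\Lie(P')\,\}
\]
are smooth and $d$-dimensional, and they map properly onto $\fg$. We
apply \S3 to $\fgt\to\fgt^\CP\to\fg$ and $\fgt\to\fgt^\CQ\to\fg$, taking
$N_0=\CN$ and taking for $N_r$ the set $\fgrs$ of regular semisimple
elements. Then $M_0$ is $\CNt\cong T^*\CB$, and the varieties $Z$ and
$X$ of \S\ref{3.4} are the Steinberg variety and $\XPQ$.

For $t$ regular in $\ft=\Lie(T)$, the Borel subgroups whose Lie algebras
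contain $t$ are the $wBw\inverse$. So D3 holds with $\Sigma=W$ and
$\Sigma'=W_P$, for the action
\[
(\Ad(g)t,\,gBg\inverse)\cdot w=(\Ad(g)t,\,gwBw\inverse g\inverse).
\]

To check smallness, let $\CO_w$ be the $G$-orbit of $(B,wBw\inverse)$ in
$\CB\times\CB$. Let $\Zhat_w$ and $Z_w$ be its preimages in
$\Zhat=\fgt\times_\fg\fgt$ and in $Z$. These are vector bundles over
$\CO_w\cong G/(B\cap wBw\inverse)$, with fibres the Lie algebras of
$B\cap wBw\inverse$ and of its unipotent radical. They are therefore
irreducible, of dimensions $d$ and $2n$. Over $\fgrs$, the variety
$\Zhat_w$ is the graph of $w$. Consequently the part of $\Zhat$ over
$\fg\setminus\fgrs$ has dimension less than $d$, and so $\fgt\to\fg$ is
small. The map $\fgt^\CP\to\fg$ is small too, since its fibres are
images of those of $\fgt\to\fg$. Corollary \ref{spec2} now gives (1.1).

\begin{theorem}\label{inv}
  There is a graded isomorphism $h'\colon H_\bullet(\XPQ)\to
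  H_\bullet(Z)^{W_P\times W_Q}$ such that $h'\circ\eta_*$ is the
  averaging map.
\end{theorem}

\subsection{}\label{5.2}
The assumptions of \S4 hold, because $\fg$ and $\CNt$ are smooth and
$\dim\CNt=\dim\CN=2n$. As $\CNt$ is connected, we may rescale $u$ so
that $u\cap[\fgt]=[\CNt]$. The pull-back of $u$ to $\fgt$ is then the
Thom class of the submanifold $\CNt$.

By \S\ref{5.1}, the classes $[\overline{Z_w}]$ form a basis of
$H_{4n}(Z)$, and $\Lambda_w$ is the class of the closure of $\Zhat_w$.
This closure lies over $\overline{\CO_w}=\bigcup_{y\leq w}\CO_y$, where
$\leq$ is the Bruhat order. The first projection $\Zhat_w\to\fgt$ is
transverse to $\CNt$, because $\Lie(B\cap wBw\inverse)$ contains $\ft$.
So $u\cap[\Zhat_w]=[Z_w]$, and
\begin{equation}\label{tri}
  \lambda_w\in[\overline{Z_w}]+\sum_{y<w}\BBQ\,[\overline{Z_y}].
\end{equation}
Thus the $\lambda_w$ also form a basis of $H_{4n}(Z)$. With Theorems
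\ref{equiv} and \ref{inv}, this proves the following.

\begin{theorem}\label{weyl}
  The rule $w\mapsto\lambda_w$ defines a $W\times W$-equivariant algebra
  isomorphism $\BBQ W\to H_{4n}(Z)$. Under it, $h'$ identifies
  $H_{4n}(\XPQ)$ with $e_P\BBQ We_Q$, and $\eta_*$ becomes the map
  $x\mapsto e_Pxe_Q$.
\end{theorem}

We identify $\BBQ W$ with $H_{4n}(Z)$ from now on.

\subsection{}\label{5.3}
We turn to anti-invariants. The variety
\[
T^*\CP=\{\,(x,P')\in\fg\times\CP\mid x\in\Lie(U_{P'})\,\}
\]
is smooth, connected, and proper over $\fg$. Its dimension is $2n-2f_P$,
where $f_P=\dim P/B$, and $\YPQ=T^*\CP\times_\fg T^*\CQ$. We use the
symbol $\circ$ also for convolution over $T^*\CP$ and $T^*\CQ$.

Let $E_P$ be the preimage of $T^*\CP$ under $\fgt\to\fgt^\CP$. It comes
with a closed embedding $i\colon E_P\to\CNt$ and a smooth, proper map
$\pi\colon E_P\to T^*\CP$ with fibre $P/B$. Define
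\[
a_P=(i,\pi)_*[E_P]\in H_\bullet(\CNt\times_\fg T^*\CP),\qquad
b_P=(\pi,i)_*[E_P]\in H_\bullet(T^*\CP\times_\fg\CNt).
\]
Both classes have degree $4n-2f_P$. By Lemma \ref{conv}, left
convolution with $a_P$ is $i_*\pi^*$ in the first variable, and right
convolution with $b_P$ is $i_*\pi^*$ in the second variable.

\begin{lemma}\label{sign}
  There is a rational number $\kappa_P\neq0$ such that
  \[
  a_P\circ b_P=\kappa_P\,\epsilon_P\qquad\text{and}\qquad
  b_P\circ a_P=\kappa_P\,[\Delta_{T^*\CP}].
  \]
\end{lemma}

\begin{proof}
  We have $a_P\circ b_P=i_*\pi^*b_P=[F]$, where
  $F=E_P\times_{T^*\CP}E_P$. This is an irreducible, closed,
  $2n$-dimensional subvariety of $Z$ lying over $\bigcup_{w\in
  W_P}\CO_w$, so $F=\overline{Z_w}$ for some $w$ in $W_P$. Every element
  below $w$ in the Bruhat order lies in $W_P$. Hence, by (\ref{tri}),
  $[F]$ is a non-zero element of $\BBQ W_P$.

  Let $s$ be a simple reflection in $W_P$, and let $\CP_s$ be the
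  corresponding class of minimal parabolic subgroups. The fibre of
  $\eta\colon Z\to X^{\CP_s,\CB}$ through any point of $F$ is a
  projective line contained in $F$. So $\dim\eta(F)<2n$ and
  $\eta_*[F]=0$. Theorem \ref{weyl}, applied to $\CP_s$ and $\CB$, now
  gives $(1+s)[F]=0$. As this holds for every such $s$, we conclude that
  $[F]=\kappa_P\epsilon_P$ with $\kappa_P\neq0$.

  The class $b_P\circ a_P$ has degree $2\dim T^*\CP$. It is a direct
  image from $E_P\times_{\CNt}E_P=E_P$, which maps to the diagonal of
  $T^*\CP$. So it equals $\kappa'[\Delta_{T^*\CP}]$ for some $\kappa'$.
  Evaluating $a_P\circ b_P\circ a_P\circ b_P$ in two ways gives
  $\kappa_P^2\epsilon_P=\kappa'\kappa_P\epsilon_P$, and hence
  $\kappa'=\kappa_P$.
\end{proof}

\subsection{}\label{5.4}
Define $\iota\colon H_{\bullet-2f}(\YPQ)\to H_\bullet(Z)$ and
$\rho\colon H_\bullet(Z)\to H_{\bullet-2f}(\YPQ)$ by
\[
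\iota(y)=a_P\circ y\circ b_Q\qquad\text{and}\qquad
\rho(z)=(\kappa_P\kappa_Q)\inverse\,b_P\circ z\circ a_Q.
\]
Lemma \ref{sign} shows that $\rho(\iota(y))=y$ and
$\iota(\rho(z))=\epsilon_P\circ z\circ\epsilon_Q$. By Theorem
\ref{equiv}, the latter is the projection of $z$ on the sign-isotypic
part for $W_P\times W_Q$.

Finally, $\eta\inverse(\YPQ)=E_P\times_\fg E_Q$. Let $j$ be the
inclusion of this variety in $Z$ and let $\overline\eta$ be its
projection to $\YPQ$. The description of convolution with $a_P$ and
$b_Q$ in \S\ref{5.3} shows that $\iota=j_*\overline\eta^*$, which is the
map used in \cite[\S5.5]{DR}. We have proved (1.2) and the rest of
(1.3).

\begin{theorem}
  In every degree, $j_*\overline\eta^*$ is an isomorphism from
  $H_{\bullet-2f}(\YPQ)$ onto the sign-isotypic part of $H_\bullet(Z)$
  for $W_P\times W_Q$. In particular, it identifies $H_{4n-2f}(\YPQ)$
  with $\epsilon_P\BBQ W\epsilon_Q$.
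\end{theorem}

\appendix
\section{}

\subsection{}\label{a.1}
Here we compare our constructions with those of \cite{DR}. Let $B$ be as
in \S\ref{2.2}, and let $K_B$ be the derived direct image on $N$ of the
dualizing complex $\BBD_B$. For any morphism $t\colon C\to N$, base
change gives $H_k(B\times_NC)=H^{-k}(C,t^!K_B)$. So each $\phi$ in
$\Ext^\bullet(K_B,K_B)$ acts on all of these groups. The following lemma
is a form of Manin's identity principle \cite{M}; compare
\cite[\S8.6]{CG} and \cite{CH}.

\begin{lemma}\label{manin}
  If $y$ is in $H_\bullet(B\times_NC)$, and $\phi$ or $y$ has even
  degree, then $\phi(y)=\phi([\Delta_B])*y$.
\end{lemma}

\begin{proof}
  Write $y=v\cap[B\times\BBC^m]$ as in the proof of Lemma \ref{conv}.
  Put $D=B\times_NC$ and let $q\colon D\to C$ be the projection. Let
  $\Phi$ be the composition of three operations in the second variable,
  \begin{multline*}
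    H_\bullet(B\times_NB)\xrightarrow{\ \times[\BBC^m]\ }
    H_\bullet(B\times_N(B\times\BBC^m))\\
    \xrightarrow{\ v\cap\ }H_\bullet(B\times_ND)
    \xrightarrow{\ q_*\ }H_\bullet(B\times_NC).
  \end{multline*}
  Then $\Phi([\Delta_B])=y$. Each operation is defined for an arbitrary
  complex on $N$ in place of $K_B$ and is natural in that complex, so it
  commutes with $\phi$. Each also commutes with left convolution. Hence
  \[
  \phi(y)=\Phi(\phi([\Delta_B]))=\Phi(\phi([\Delta_B])*[\Delta_B])
  =\phi([\Delta_B])*y.\qedhere
  \]
\end{proof}

\subsection{}\label{a.2}
In \cite{DR} the group $\Sigma$ acts on $H_\bullet(M_0)$ through
endomorphisms $L(\sigma)$ of $R\mu_*\BBQ_M\cong K_M[-2d]$. Over $N_r$,
the endomorphism $L(\sigma)$ sends a function $\psi$ on a fibre to
$m\mapsto\psi(m\sigma)$. Thus $L(\sigma)([\Delta_M])$ has the same
matrix as $\Lambda_\sigma$, and the two classes are equal by Lemma
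\ref{matrix}. By Lemma \ref{manin}, $L(\sigma)$ acts as convolution with
$\Lambda_\sigma$. So the action in Theorem \ref{spec} is the action in
\cite{DR}. Replacing $M$ by $M\times M$ gives the same conclusion for
the action (\ref{twosided}) on $H_\bullet(Z)$.

\subsection{}\label{a.3}
In the setting of \S4, let $j\colon N_0\to N$ be the inclusion and put
$K_0=j^!K_M$. The orientation $u\cap[M]$ identifies $K_0$ with
$j^*R\mu_*\BBQ_M[4n]$. By adjunction and base change, the map
$\phi\mapsto\phi(\one)$ is an isomorphism
\[
\Ext_{N_0}^{4n-\bullet}(K_0,K_0)\longrightarrow H_\bullet(Z).
\]
Theorem 4.4.1 of \cite{DR} amounts to the equivariance of this
isomorphism, where $\Sigma$ acts on $K_0$ by $L_0(\sigma)=j^*L(\sigma)$.

To deduce it, view $u$ as a morphism $j_*\BBQ_{N_0}\to\BBQ_N[2l]$.
Tensoring with $u$ gives a natural transformation $j^*\to j^![2l]$. By
the projection formula, its value on $R\mu_*\BBQ_M$ is the direct image
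of the morphism defined by $\mu^*u$, and this is the identification
above. Naturality therefore gives $L_0(\sigma)=j^!L(\sigma)$, so
$L_0(\sigma)$ acts on $H_\bullet(Z)$ as left convolution with
$\Lambda_\sigma$. Lemma \ref{manin}, applied to $M_0$ over $N_0$, and
Theorem \ref{equiv} now yield
\[
\bigl(L_0(\sigma)\,\phi\,L_0(\tau\inverse)\bigr)(\one)
=\Lambda_\sigma*\phi(\lambda_{\tau\inverse})
=\lambda_\sigma\circ\phi(\one)\circ\lambda_{\tau\inverse}
=(\sigma,\tau)\cdot\phi(\one),
\]
as required.

\end{document}
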